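\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\mk}[1]{\underline{#1}}

\title{Marked octads and the elliptic fibrations on a Jacobian Kummer surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J27; Secondary 14J28, 11H56}

\begin{document}

\begin{abstract}
We give a short proof, free of machine computation, of Kumar's theorem
that a generic Jacobian Kummer surface in characteristic $0$ has
exactly $25$ elliptic fibrations with section, up to automorphisms and
permutations of the Weierstrass points. We show that the fibrations
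correspond to sets of eight simple roots of a Niemeier lattice whose
half-sum lies in the lattice, with one component of the Dynkin diagram
marked. These can be read off from the glue codes.
\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface may carry infinitely many elliptic fibrations,
but by a theorem of Sterk \cite{St} they fall into finitely many
orbits under its automorphism group. Kuwata and Shioda \cite{KS} asked
for the list of fibrations on the Kummer surface $X$ of the Jacobian
of a generic curve of genus $2$. Kumar \cite{Ku} found the answer: there
are $25$ fibrations with section, modulo $\Aut(X)$ and the symmetric
group on the six Weierstrass points. His proof starts from the
generators of $\Aut(X)$ determined by Keum \cite{Ke} and Kondo
\cite{Ko}. These lead to a polytope in dimension $16$ cut out by $316$
inequalities, whose $1492$ orbits of vertices are enumerated by
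computer. The resulting $54$ isotropic classes are then tested for
sections and compared case by case.

In this paper we prove the same theorem by hand, without generators
for $\Aut(X)$. We use the gluing method of Kneser and Nishiyama
\cite{Nis}, in which fibrations are obtained from the embeddings of an
auxiliary lattice $R$ into the Niemeier lattices. The point is to take
for $R$ an overlattice of index $2$ of $A_1^6\oplus A_3$, rather than a
root lattice. This choice has two effects. The permutations of the six
summands $A_1$ account exactly for the permutations of the Weierstrass
points, so that the method gives a bijection. Moreover, a copy of $R$
in a Niemeier lattice is determined up to the Weyl group by one word
of the glue code and one component of the Dynkin diagram, so that no
search for embeddings is required. Sixteen kinds of words occur. Nine
of them allow two choices of component and seven allow one, which
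gives $25$. The only classification we quote is that of the Niemeier
lattices. We also recover the reducible fibers, but we do not rederive
the Weierstrass equations and Mordell--Weil bases which follow the
theorem in \cite{Ku}.

Several earlier works are close to this one. Nishiyama \cite{Nis}
applied the gluing method to Kummer surfaces of products of elliptic
curves, recovering the list of Oguiso \cite{Og}. The relation between
lattices and orbits of fibrations is treated in general by Braun,
Kimura and Watari \cite{BKW} and by Festi and Veniani \cite{FV}; our
Lemma \ref{pairs} is an argument of this standard kind. Festi and
Veniani also refined Kumar's result, using computer algebra, to a count
modulo $\Aut(X)$ alone. The lattice $R$ is due to Kondo \cite{Ko}, for
whom it is the orthogonal complement of $\NS(X)$ in the even unimodular
lattice of signature $(1,25)$. The vectors used in Lemma \ref{weber}
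come from the classical Weber hexads, whose relation to the
discriminant group appears in the work of Ohashi \cite{Oh}. Finally,
H\"ohn \cite{Ho} tabulated the orbits of words in the Niemeier glue
codes in connection with vertex operator algebras; our octads are his
words of type $1^82^8$. What we add is the correspondence between
fibrations and marked octads, which rests on Lemma \ref{octads}.

\section{Kummer surface and lattices}

Let $C$ be a curve of genus $2$ over an algebraically closed field of
characteristic $0$, generic in the sense that
$\mathrm{End}\,J(C)=\Z$. Let $X$ be the minimal resolution of
$J(C)/\{\pm1\}$, and put $S=\NS(X)$. The curve descends to an
algebraically closed subfield which embeds in $\C$. An extension of
algebraically closed fields does not change $\mathrm{End}\,J(C)$, $S$,
the ample cone or $\Aut(X)$. We may therefore work over $\C$.

We recall the classical description of $S$ (see \cite{Ke,Ko}). Label
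the Weierstrass points $0,\dots,5$. Subsets of $\{0,\dots,5\}$ are
taken up to complementation and added by symmetric difference. The
sixteen even subsets $\mu$ index the exceptional curves $N_\mu$, or
{\bf nodes}. If $H$ is the hyperplane class of the Kummer quartic, then
$H$ and the $N_\mu$ are mutually orthogonal, with $H^2=4$ and
$N_\mu^2=-2$. The sixteen odd subsets $\theta$ index the {\bf tropes}
\begin{equation}\label{trope}
T_\theta=\frac12\Big(H-\sum_{i=0}^5N_{\theta+\{i\}}\Big).
\end{equation}
The nodes and tropes generate $S$, which has signature $(1,16)$ and
discriminant $64$. The symmetric group $S_6$ acts on $S$ by fixing $H$
and permuting the labels. As in \cite{Ku}, two elliptic fibrations are
{\bf equivalent} if their fiber classes lie in one orbit of the
subgroup of $O(S)$ generated by $\Aut(X)$ and $S_6$.

For an even lattice $K$, we write $A_K=K^*/K$ for the discriminant
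group, $q_K$ for its quadratic form with values in $\Q/2\Z$, and $b_K$
for its bilinear form with values in $\Q/\Z$. A {\bf root} is a vector
of norm $2$ in a positive definite lattice, or of norm $-2$ in $S$. The
Weyl group $W(K)$ is generated by the reflections in the roots. We use
two results of Nikulin \cite[1.5.2, 1.6.1, 1.13.3]{Nik}.
\begin{enumerate}
\item[(N1)] The even unimodular overlattices of $K\oplus K'$ in which
  both summands are primitive correspond to the isomorphisms
  $q_K\cong-q_{K'}$. A pair of isometries of the summands extends to
  an isometry between two such overlattices exactly when it is
  compatible with the two isomorphisms.
\item[(N2)] An indefinite even lattice $K$ is determined by its
  signature and $q_K$, provided that $A_K$ can be generated by
  $\operatorname{rank}K-2$ elements.
\end{enumerate}
Let $O(S)^+$ be the stabilizer of the ample cone in $O(S)$. We also use
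the following general facts about projective K3 surfaces \cite{PSS},
\cite[Chapters 2, 7, 8]{Hu}.
\begin{enumerate}
\item[(K1)] The fiber classes of genus $1$ fibrations are the primitive
  nef vectors of norm $0$.
\item[(K2)] The ample cone is a chamber for $W(S)$. In particular
  $O(S)=(\{\pm1\}\times W(S))\rtimes O(S)^+$, and each orbit of
  $\{\pm1\}\times W(S)$ on the isotropic vectors of $S$ contains
  exactly one nef vector.
\item[(K3)] (Torelli theorem.) A Hodge isometry of $H^2(X,\Z)$ which
  preserves the ample cone comes from an automorphism of $X$.
\end{enumerate}

\section{Elliptic fibrations and Niemeier lattices}

\subsection{A nine-dimensional lattice}

Let $\alpha_1,\dots,\alpha_8$ be mutually orthogonal vectors of norm
$2$. Let $\beta$ be a vector of norm $2$ orthogonal to
$\alpha_1,\dots,\alpha_6$, with
$\beta\cdot\alpha_7=\beta\cdot\alpha_8=-1$. These nine vectors span the
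root lattice $R_0=A_1^6\oplus A_3$. Put
$$
v=\tfrac12(\alpha_1+\dots+\alpha_8),\qquad R=R_0+\Z v.
$$
Since $v\in R_0^*$ and $v^2=4$, the lattice $R$ is even, of
discriminant $2^6\cdot4/2^2=64$.

We have $R_0^*/R_0=\F_2^6\times\Z/4\Z$. If $x\in\F_2^6$ has $|x|$
nonzero entries and $0\le a\le3$, then the smallest norm in the class
$(x,a)$ is
\begin{equation}\label{norm}
\frac{|x|}{2}+\frac{a(4-a)}{4}.
\end{equation}
This is less than $4$, except for the class $(111111,2)$ of $v$, where
it equals $4$. In particular, all the roots of $R$ lie in $R_0$.

\begin{lemma}\label{discR}
The group $A_R$ is generated by elements $g_1,\dots,g_6$ with
\begin{equation}\label{gram}
q_R(g_i)=\tfrac54,\qquad b_R(g_i,g_j)=\tfrac34\quad(i\ne j).
\end{equation}
The group $O(q_R)$ is the direct product of $\{\pm1\}$ and the
symmetric group on the $g_i$, and $O(R)\to O(q_R)$ is surjective.
\end{lemma}

\begin{proof}
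The group $A_R$ consists of the classes $(x,a)$ with
$|x|\equiv a\pmod2$, taken modulo $(111111,2)$. It is generated by the
six classes $g_i$ with $|x|=1$ and $a=1$, and these satisfy
\eqref{gram}. By \eqref{norm}, we have $q_R(x,a)=5/4$ exactly when $a$
is odd and $|x|\in\{1,5\}$, that is, for the twelve elements $\pm g_i$.
An isometry of $q_R$ therefore permutes the $g_i$ up to signs. The
signs are all equal, because $3/4\ne-3/4$ in $\Q/\Z$. Conversely, all
these maps are induced by $\pm1$ and the permutations of
$\alpha_1,\dots,\alpha_6$.
\end{proof}

\subsection{Automorphisms and permutations}

\begin{lemma}\label{weber}
We have $q_S\cong q_R$, and the map $S_6\to O(q_S)/\{\pm1\}$ is an
isomorphism.
\end{lemma}

\begin{proof}
Let $P$ be a pentagon on the vertices $1,\dots,5$, regarded as a set of
five edges, and put
$$
h_P=\frac14H-\frac12\Big(N_\emptyset+\sum_{\mu\in P}N_\mu\Big).
$$
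This vector has integral product with each node. Also
$h_P\cdot T_\theta=(1-m)/2$, where $m$ is the number of nodes appearing
both in $h_P$ and in \eqref{trope}. For $\theta=\{0\}$ we have $m=1$,
and for $\theta=\{j\}$ with $j\neq0$ we have $m=3$. For
$\theta=\{0,j,k\}$, the number $5-m$ counts the edges of $P$ with
exactly one end in $\{j,k\}$, and it is even since $P$ is a cycle.
Thus $m$ is always odd, and $h_P\in S^*$.

The orbit of the pentagon $12345$ under the alternating group $\Alt_5$
consists of
$$
12345,\quad12453,\quad12534,\quad13254,\quad13425,\quad14235.
$$
Any two of these have two edges in common. Since
$h_P\cdot h_{P'}=\frac14-\frac12(1+|P\cap P'|)$, the six vectors $h_P$
have norm $-11/4\equiv5/4\pmod2$ and mutual products
$-5/4\equiv3/4\pmod1$, as in \eqref{gram}.

Consider the maps $\Z^6\to A_R$ and $\Z^6\to A_S$ which send the basis
to the $g_i$ and to the $h_P$. They pull back $q_R$ and $q_S$ to the
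same form. Let $I\subset\Z^6$ be the radical of its bilinear form. The
first map is onto and $b_R$ is nondegenerate, so its kernel is $I$, and
$I$ has index $64$. The kernel of the second map lies in $I$ and has
index at most $|A_S|=64$, so it also equals $I$. Hence $q_S\cong q_R$.

By Lemma \ref{discR}, $O(q_S)/\{\pm1\}$ is now the symmetric group on
the six pairs $\pm h_P$. The subgroup $\Alt_5\subset S_6$ permutes
these transitively, whereas every nontrivial normal subgroup of $S_6$
contains $\Alt_5$. So $S_6\to O(q_S)/\{\pm1\}$ is injective, and
therefore bijective.
\end{proof}

\begin{lemma}\label{group}
The subgroup of $O(S)$ generated by $\Aut(X)$ and $S_6$ is $O(S)^+$.
\end{lemma}

\begin{proof}
The group $S_6$ fixes $nH-\sum N_\mu$, which is ample for large $n$, so
it preserves the ample chamber. So does $\Aut(X)$. Conversely, let
$g\in O(S)^+$. By Lemma \ref{weber}, after multiplying by an element of
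$S_6$ we may assume that $g$ acts on $A_S$ as a sign $\epsilon$. By
(N1) it extends to an isometry of $H^2(X,\Z)$ acting as $\epsilon$ on
$S^\perp$. This is a Hodge isometry, and (K3) applies.
\end{proof}

\subsection{Elliptic divisors}

A {\bf Niemeier lattice} is a positive definite even unimodular lattice
of rank $24$.

\begin{lemma}\label{pairs}
The equivalence classes of elliptic fibrations with section on $X$ are
in bijection with the isometry classes of pairs $(L,R')$, where $L$ is
a Niemeier lattice and $R'\subset L$ is a primitive sublattice
isometric to $R$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of $f\in S$ such that $f^2=0$ and
$f\cdot x=1$ for some $x\in S$. Adding multiples of $f$ to $x$, we can
give $x^2$ any even value. The fiber class of a fibration with section
is a nef element of $\mathcal F$. Conversely, a nef $f\in\mathcal F$ is
a fiber class by (K1). If we take $x^2=-2$, then $x$ is effective by
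Riemann--Roch, and one of its components is a section. By Lemma
\ref{group} and (K2), the equivalence classes of fibrations with
section are therefore the orbits of $O(S)$ on $\mathcal F$.

If instead we take $x^2=0$, then $f,x$ is a standard basis of a
hyperbolic plane $U$. Hence $S=U\oplus M(-1)$, with
$M(-1)\cong f^\perp/\Z f$. Two elements of $\mathcal F$ thus lie in the
same orbit exactly when their lattices $M$ are isometric. The lattice
$M$ is even and positive definite of rank $15$, with
$q_M\cong-q_S\cong-q_R$. Every lattice with these properties occurs,
since (N2) gives $U\oplus M(-1)\cong S$.

By (N1), an isomorphism $q_M\cong-q_R$ glues $M$ and $R$ to a Niemeier
lattice $L$. Two such isomorphisms differ by an element of $O(q_R)$,
which lifts to $O(R)$ by Lemma \ref{discR}. So the isometry class of
$(L,R)$ depends only on that of $M$. The inverse map sends $(L,R')$ to
the orthogonal complement of $R'$ in $L$.
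\end{proof}

\subsection{Marked octads}

Let $L$ be a Niemeier lattice with roots. Fix a set $\Delta$ of simple
roots, viewed also as a Dynkin diagram, and let $Q=\Z\Delta$. Then $Q$
has rank $24$, and $L/Q\subset Q^*/Q$ is called the {\bf glue code}. We
have $O(L)=W(L)\rtimes G_L$, where $G_L$ is the stabilizer of $\Delta$.

Each element of order $2$ in $Q^*/Q$ is represented by
$$
v_\Omega=\frac12\sum_{\alpha\in\Omega}\alpha
$$
for a unique subset $\Omega\subset\Delta$. For a connected component
$\Gamma$ of $\Delta$, we call $|\Omega\cap\Gamma|$ the {\bf weight} of
$\Omega$ on $\Gamma$. The following table lists all the classes of
order $2$ for a connected diagram. Classes are labeled as in \cite{CS},
and vertices as in \cite{Bo}.
$$
\begin{array}{lclc}
\Gamma&\text{Class}&\Omega\cap\Gamma&\text{Weight}\\
\hline\hline
A_{2k-1}&k&1,3,\dots,2k-1&k\\
D_n&2&n-1,\ n&2\\
D_{2k}&1\text{ or }3&1,3,\dots,2k-3,\text{ and one of }2k-1,\ 2k&k\\
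E_7&1&2,5,7&3
\end{array}
$$
All four lines share the following property.
\begin{enumerate}
\item[($*$)] If the weight is $w>0$, then $\Omega\cap\Gamma$ and its
  neighbors form a chain $A_{2w-1}$, in which $\Omega\cap\Gamma$
  occupies the odd positions.
\end{enumerate}

An {\bf octad} is a subset $\Omega\subset\Delta$ with eight elements
such that $v_\Omega\in L$. A {\bf marked octad} $(\Omega,\Gamma)$ is an
octad together with a component $\Gamma$ on which it has weight at
least $2$.

\begin{lemma}\label{octads}
There is a $G_L$-equivariant bijection between the marked octads and
the $W(L)$-orbits of primitive sublattices of $L$ isometric to $R$.
\end{lemma}

\begin{proof}
Given $(\Omega,\Gamma)$, choose a vertex $\beta\in\Gamma$ adjacent to
$\Omega$. By ($*$), the roots in $\Omega$ are mutually orthogonal and
$\beta$ is adjacent to exactly two of them. Hence $\Omega$ and $\beta$
span a copy of $R_0$, and adjoining $v_\Omega$ gives a copy
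$R(\Omega,\beta)$ of $R$.

This copy is primitive. Indeed, let $y\in L$ lie in the rational span
of $R_0$. Then $y\in R_0^*$, and we may assume that $y$ is shortest in
its class modulo $R_0$. By \eqref{norm}, either this is the class of
$v_\Omega$, or $y^2\in\{0,2\}$. In the second case $y$ lies in $Q$, and
so in $R_0$, which is spanned by part of a basis of $Q$.

Next, the $W(L)$-orbit of $R(\Omega,\beta)$ does not depend on
$\beta$. In the usual coordinates for the chain $A_{2w-1}$, we have
$$
\Omega\cap\Gamma=\{e_1-e_2,\ e_3-e_4,\ \dots,\ e_{2w-1}-e_{2w}\},
\qquad\beta=e_{2j}-e_{2j+1}
$$
for some $j$. The summand $A_3$ is spanned by the roots of the chain
supported on the $j$-th and $(j+1)$-st pairs of coordinates. The Weyl
group of the chain contains all permutations of the $w$ ordered pairs
$(e_{2i-1},e_{2i})$. These preserve $\Omega$, and they carry the $A_3$
for one value of $j$ to the $A_3$ for any other.

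We have thus defined a map from marked octads to orbits, and it is
clearly $G_L$-equivariant. The image of $R(\Omega,\beta)$ in $L/Q$ is
generated by $v_\Omega$, and its summand $A_3$ lies in the span of
$\Gamma$. Since $W(L)$ acts trivially on $L/Q$ and preserves the span
of each component, the map is injective.

Finally, let $R'\cong R$ be primitive in $L$. Then the roots of $R'$
are all the roots of $L$ in the subspace $R'\otimes\Q$. Any system of
simple roots for the intersection of a root system with a subspace
extends to one for the whole root system
\cite[VI, \S1.7, Proposition 24]{Bo}. After applying an element of
$W(L)$, we may therefore assume that the roots
$\alpha_1,\dots,\alpha_8,\beta$ of $R'$ belong to $\Delta$. Then
$\Omega=\{\alpha_1,\dots,\alpha_8\}$ is an octad, it has weight at
least $2$ on the component of $\beta$, and $R'=R(\Omega,\beta)$.
\end{proof}

\subsection{Results}

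We quote the classification of Niemeier \cite{Nie} in the form given in
\cite[Table 16.1 and Chapter 18]{CS}. There are $23$ Niemeier lattices
with roots, and they are distinguished by their root systems. Eight of
them, namely
$$
E_8^3,\quad A_{24},\quad A_{12}^2,\quad E_6^4,\quad A_8^3,\quad
A_6^4,\quad A_4^6,\quad A_2^{12},
$$
have glue codes of odd order, and hence no octads. In $A_1^{24}$ no
component can be marked. The other fourteen appear in Table
\ref{codes}.

The first three columns of the table are quoted data. They give the
root system, the order $\gamma$ of the permutation group induced by
$G_L$ on the components of $\Delta$, and generators of the glue code. A
word has one digit for each component, and parentheses stand for all
cyclic shifts of the digits they enclose. Digits are added in
$\Z/(n+1)\Z$ for $A_n$, in $\Z/(9-n)\Z$ for $E_n$, in $\Z/4\Z$ for
$D_n$ with $n$ odd, and in the four-group for $D_n$ with $n$ even. The
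hexacode is an $\F_4$-linear code of length $6$ with $45$ words having
four nonzero digits and $18$ having six. Multiplication by
$\F_4^\times$ is induced by rotating the six diagrams $D_4$, and so by
elements of $G_L$.

The columns ``Octads'' and ``Others'' together list the elements of
order $2$ in the glue code. For $A_3^8$ these are the doubles of
codewords, which form the extended Hamming code: the components may be
identified with the points of $\F_2^3$ so that the supports are the
fourteen affine planes and the whole space. The column ``Weights''
refers to one octad of each row. The words under ``Others'' have total
weight $12$ or $16$.

\begin{table}[ht]
\caption{Elements of order $2$ in the glue codes.}\label{codes}
\footnotesize
\begin{tabular}{lcl|llc|l}
$L$&$\gamma$&Generators&Octads&Weights&Markings&Others\\
\hline\hline
$D_{24}$&1&1&none&&&1\\
\hline
$D_{16}E_8$&1&10&10&$8,0$&1&\\
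\hline
$D_{12}^2$&2&(12)&(12)&$6,2$&2&33\\
\hline
$A_{17}E_7$&1&31&none&&&91\\
\hline
$D_{10}E_7^2$&2&110, 301&110, 301&$5,3,0$&2&\\
&&&211&$2,3,3$&2&\\
\hline
$A_{15}D_9$&1&21&80&$8,0$&1&\\
\hline
$D_8^3$&6&(122)&(122)&$4,2,2$&2&111\\
&&&(033)&$0,4,4$&1&\\
\hline
$A_{11}D_7E_6$&1&111&620&$6,2,0$&2&\\
\hline
$A_9^2D_6$&2&240, 501, 053&501, 053&$5,0,3$&2&552\\
\hline
$D_6^4$&24&even permutations&the 12 generators&$0,3,2,3$&2&1111, 3333\\
&&of 0123&2222&$2,2,2,2$&1&\\
\hline
$A_7^2D_5^2$&4&1112, 1721&4022, 0422&$4,0,2,2$&2&\\
&&&4400&$4,4,0,0$&1&\\
\hline
$A_5^4D_4$&24&2(024)0, 33001,&33001, 30302, 30033,&$3,3,0,0,2$&2&33330\\
&&30302, 30033&03303, 03032, 00331&&&\\
\hline
$D_4^6$&720&hexacode&45 words&$2,2,2,2,0,0$&1&18 words\\
\hline
$A_3^8$&1344&3(2001011)&14 words&$2,0,0,0,2,0,2,2$&1&22222222\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[Kumar]\label{main}
Let $C$ be a curve of genus $2$ over an algebraically closed field of
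characteristic $0$, with $\mathrm{End}\,J(C)=\Z$, and let $X$ be the
Kummer surface of $J(C)$. Then the elliptic fibrations with section on
$X$ form exactly $25$ classes under $\Aut(X)$ and the permutations of
the Weierstrass points of $C$.
\end{theorem}

\begin{proof}
By Lemmas \ref{pairs} and \ref{octads}, we must count the $G_L$-orbits
of marked octads for the lattices in Table \ref{codes}. Define the
{\bf shape} of a marked octad to be its list of weights with the marked
entry underlined, up to permutations of isomorphic components. The
shape is constant on each orbit. We claim that it determines the orbit.

For $A_3^8$, the value $\gamma=1344$ shows that $G_L$ induces the full
affine group of $\F_2^3$. This group is transitive on the pairs
consisting of a plane and a point on it, as required. For every other
lattice, the value of $\gamma$ shows that $G_L$ induces all
permutations of isomorphic components. So we need only compare marked
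octads with the same marked component and the same weight on each
component. For $D_4^6$, these are two hexacode words with the same four
nonzero positions. They are proportional over $\F_4$, since no nonzero
word has smaller support, and so they lie in one orbit. In the
remaining cases the table shows that distinct octads have distinct
ordered lists of weights. This proves the claim.

Up to permutations of isomorphic components, the table contains sixteen
lists of weights. The shapes belonging to one list correspond to the
distinct pairs (type of $\Gamma$, weight on $\Gamma$) with weight at
least $2$. Their number is given in the column ``Markings''. It is $2$
for nine lists and $1$ for the other seven, and $2\cdot9+7=25$.
\end{proof}

\section{The twenty-five fibrations}

The proof of Theorem \ref{main} is complete. In this section we match
the shapes with the fibrations of \cite{Ku}, and split each class into
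orbits of $\Aut(X)$.

\subsection{Reducible fibers}

The types of the reducible fibers are the components of the root system
of the lattice $M$ in Lemma \ref{pairs} (see \cite{SS}). This root
system consists of the roots of $L$ orthogonal to $\Omega$ and
$\beta$. A component of $\Delta$ of weight $0$ survives unchanged. The
others contribute as follows, where $D_3=A_3$, $D_2=A_1^2$ and $D_1$ is
empty.
$$
\begin{array}{l|cccc}
\text{Component and weight}&A_{2k-1},\ k&D_n,\ 2&D_{2k},\ k&E_7,\ 3\\
\hline\hline
\text{Unmarked}&\emptyset&D_{n-2}&A_1^k&D_4\\
\text{Marked}&\emptyset&D_{n-3}&A_1^{k-2}&A_3
\end{array}
$$
The first three cases are immediate in the usual coordinates. In $E_7$,
the roots orthogonal to the vertex $7$ form a $D_6$. The half-sum of
the vertices $2$ and $5$ is a vector of norm $1$ in $D_6^*$, so taking
$\beta$ to be the vertex $4$ reduces this case to the second. We obtain
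Table \ref{list}. Its $25$ root systems are distinct, and they agree
with those in \cite{Ku}, whose numbering we use.

\begin{table}[ht]
\caption{The fibrations, and the number $n$ of orbits of $\Aut(X)$ in
each class.}\label{list}
$$
\begin{array}{clllr}
\text{Fibration}&L&\text{Shape}&\text{Reducible fibers}&n\\
\hline\hline
1&D_4^6&\mk2,2,2,2,0,0&D_4^2A_1^6&15\\
2&D_6^4&0,\mk3,2,3&D_6D_4A_1^4&60\\
3&D_6^4&0,3,\mk2,3&D_6A_3A_1^6&10\\
4&D_6^4&\mk2,2,2,2&D_4^3A_3&15\\
5&A_7^2D_5^2&\mk4,0,2,2&A_7A_3^2&45\\
6&A_7^2D_5^2&4,0,\mk2,2&A_7A_3A_1^2&15\\
7&A_3^8&\mk2,2,2,2,0,0,0,0&A_3^4&15\\
8&D_8^3&\mk4,2,2&D_6^2A_1^2&45\\
9&D_8^3&4,\mk2,2&D_6D_5A_1^4&15\\
10&A_5^4D_4&\mk3,3,0,0,2&A_5^2A_1^2&60\\
11&D_8^3&0,\mk4,4&D_8A_1^6&15\\
12&A_{11}D_7E_6&\mk6,2,0&E_6D_5&15\\
13&A_{11}D_7E_6&6,\mk2,0&E_6D_4&1\\
14&A_5^4D_4&3,3,0,0,\mk2&A_5^2&10\\
15&D_{10}E_7^2&2,\mk3,3&D_8D_4A_3&60\\
16&D_{10}E_7^2&\mk5,3,0&E_7D_4A_1^3&20\\
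17&D_{10}E_7^2&\mk2,3,3&D_7D_4^2&10\\
18&D_{10}E_7^2&5,\mk3,0&E_7A_3A_1^5&6\\
19&A_7^2D_5^2&\mk4,4,0,0&D_5^2&15\\
20&D_{12}^2&\mk6,2&D_{10}A_1^4&15\\
21&A_9^2D_6&\mk5,0,3&A_9A_1^3&20\\
22&A_9^2D_6&5,0,\mk3&A_9A_1&6\\
23&D_{12}^2&6,\mk2&D_9A_1^6&1\\
24&D_{16}E_8&\mk8,0&E_8A_1^6&1\\
25&A_{15}D_9&\mk8,0&D_9&1
\end{array}
$$
\end{table}

\subsection{Orbits of the automorphism group}

The transcendental lattice of $X$ has odd rank, so its only Hodge
isometries are $\pm1$ \cite[Chapter 3]{Hu}. In this situation
\cite[Theorem 2.8]{FV} says that the number $n$ of $\Aut(X)$-orbits of
fibrations with a given lattice $M$ is the index of the image of $O(M)$
in $O(q_M)/\{\pm1\}$. By (N1) and Lemma \ref{discR}, this image is the
group of permutations of the six summands $A_1$ induced by the
stabilizer of $R(\Omega,\beta)$ in $O(L)$.

Divide the six summands into blocks according to the components of
$\Delta$. The proof of Lemma \ref{octads} shows that all permutations
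within blocks occur. The permutations of the blocks come from the
stabilizer of $(\Omega,\Gamma)$ in $G_L$. By the description of $G_L$
in the proof of Theorem \ref{main}, this stabilizer permutes
arbitrarily the unmarked components of the same type and the same
positive weight. For instance, fibration $5$ has three blocks of size
$2$, two of which may be exchanged, so $n=6!/(2^3\cdot2)=45$. This rule
gives the last column of Table \ref{list}, whose sum is $491$. The
count modulo $\Aut(X)$ was first made in \cite{FV}. The four fibrations
with $n=1$ are precisely those whose equations are expressed in
\cite{Ku} through the Igusa--Clebsch invariants of $C$.

\end{document}
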